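\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A midpoint proof of second order stability]
{A midpoint proof of second order stability\\ for the Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Philippis and Figalli proved that Alexandrov solutions of
$\det D^2u_k=f_k$, with zero boundary values and
$0<\lambda\le f_k\le\Lambda$, converge strongly in $W^{2,1}_{\rm loc}$ when
the $f_k$ converge in $L^1_{\rm loc}$. We give a short proof. The weak
continuity of the Monge--Amp\`ere measure, applied to the midpoints
$(u+u_k)/2$, forces asymptotic equality in the inequality
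$(1+t)/2\ge\sqrt t$. Hence the Hessians converge in measure, and Fatou's
lemma finishes the proof. No convex envelopes, smooth approximating
solutions or higher integrability estimates are used.
\end{abstract}

\maketitle

\section{Introduction}

For a convex function $v$, let $\mu_v(E)=|\partial v(E)|$ be its
Monge--Amp\`ere measure. We give a new proof of the main theorem of
\cite{DF}.

\begin{theorem}[De Philippis--Figalli]\label{main}
Let $\Omega_k,\Omega\subset\R^n$ be bounded convex domains with
$\Omega_k\to\Omega$ in the Hausdorff distance. Let
$0<\lambda\le f_k\le\Lambda$ in $\Omega_k$, and suppose that
$f_k\chi_{\Omega_k}\to f$ in $L^1_{\rm loc}(\Omega)$. Let
$u_k\in C(\overline{\Omega}_k)$ and $u\in C(\overline\Omega)$ be the convex
solutions of
\[
\mu_{u_k}=f_k\,dx\ \text{ in }\Omega_k,\quad u_k=0\ \text{ on }\partial\Omega_k;
\qquad
\mu_{u}=f\,dx\ \text{ in }\Omega,\quad u=0\ \text{ on }\partial\Omega .
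\]
Then $\|u_k-u\|_{W^{2,1}(\Omega')}\to0$ for every $\Omega'\Subset\Omega$.
\end{theorem}

\subsection*{Previous results}
The statement makes sense because such solutions belong to
$W^{2,1}_{\rm loc}$. This was proved in \cite{DFreg}, together with an
$L\log L$ estimate for the Hessian. The estimate was improved to
$W^{2,\gamma}_{\rm loc}$, with $\gamma=\gamma(n,\lambda,\Lambda)>1$, in
\cite{DFS,S}. For the sharp exponent in the plane see the recent preprint
\cite{LYYZ}.

The only proof of Theorem~\ref{main} that we know in the literature is the
original one, which has three parts. First, it bounds the Monge--Amp\`ere
measure of the convex envelope of a difference of two solutions. This uses
the concavity of $\det^{1/n}$, approximation by smooth solutions of
auxiliary Dirichlet problems (hence the classical solvability theory), and a
passage to the limit in the contact sets. Second, it combines this bound
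with weak continuity to show that the contact sets of $u-(1-\varepsilon)u_k$
and $u_k-(1-\varepsilon)u$ have almost full measure. Third, it controls the
remaining set by the uniform $L\log L$ or $W^{2,\gamma}$ estimate.

\subsection*{What is new}
We replace the first two parts by the single line \eqref{key} below, and the
third by Fatou's lemma. The argument is local and does not see the constants
$\lambda,\Lambda$. It therefore proves the following more general statement.

\begin{theorem}\label{local}
Let $u_k,u$ be convex functions on a convex open set $U\subset\R^n$, with
$u_k\to u$ locally uniformly. Suppose that $\mu_{u_k}=f_k\,dx$ and
$\mu_u=f\,dx$, where $f_k\to f$ in $L^1_{\rm loc}(U)$ and $f>0$ a.e.
\begin{enumerate}
\item[(a)] The pointwise Hessians of $u_k$ converge to that of $u$ locally
in measure.
\item[(b)] If $u_k,u\in W^{2,1}_{\rm loc}(U)$, then $u_k\to u$ in
$W^{2,1}_{\rm loc}(U)$.
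\end{enumerate}
\end{theorem}

Thus all that Theorem~\ref{main} needs from regularity theory is the
qualitative fact that its statement presupposes:

\begin{enumerate}
\item[(R)] \cite{DFreg} If $\Omega$ is a bounded convex domain,
$u\in C(\overline\Omega)$ is convex, $u=0$ on $\partial\Omega$, and
$\lambda\,dx\le\mu_u\le\Lambda\,dx$ with $\lambda>0$, then
$u\in W^{2,1}_{\rm loc}(\Omega)$.
\end{enumerate}

This is weaker than the uniform estimates quoted in \cite{DF}, and it is
easier to prove. The appendix derives it in about a page from Caffarelli's
strict convexity theorem, so that no result on Sobolev regularity has to be
assumed. A reader who accepts (R) needs only Sections~\ref{facts}
and~\ref{proofs}.

\subsection*{Related ideas}
Testing weak convergence on midpoints is the classical argument in uniformly
convex spaces; see Visintin \cite{V} for the general principle that strict
convexity improves weak convergence to strong convergence. Le and Savin
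\cite{LS} use the strict concavity of $\log\det$ at the midpoint of two
convex functions to prove uniqueness of a minimizer. An entropy inequality
of Kolesnikov, see \cite[Proposition~2.4]{BK}, controls the relative
eigenvalues of the Hessians of two transport potentials with Gaussian
target. Our use of Fatou's lemma is a matrix version of Scheff\'e's lemma.

\section{Classical facts}\label{facts}

All functions in this section are convex.

\begin{enumerate}
\item[(F1)] \emph{Alexandrov's theorem} \cite[\S\S6.3--6.4]{EG}.
The function $v$ has a second order Taylor expansion at almost every point.
The resulting pointwise Hessian $\nabla^2v$ is the density of the absolutely
continuous part of the distributional Hessian $D^2v$, which is a measure
with values in the positive semidefinite matrices.

\item[(F2)] \emph{Weak continuity} \cite[Lemmas~1.2.2 and~1.2.3]{G}.
If $v_k\to v$ locally uniformly in $U$, then $\mu_{v_k}\to\mu_v$ in duality
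with $C_c(U)$. In particular $\mu_{v_k}(B)\to\mu_v(B)$ for every ball
$B\Subset U$ with $\mu_v(\partial B)=0$.

\item[(F3)] \emph{The density of the absolutely continuous part of $\mu_v$
is $\det\nabla^2v$} \cite[\S4]{M}.

\item[(F4)] \emph{Alexandrov's maximum principle and uniqueness}
\cite[\S1.4]{G}. If $G$ is a bounded convex domain and
$v\in C(\overline G)$ vanishes on $\partial G$, then $v$ is determined by
$\mu_v$, and
\[
|v(x)|^n\le C_n(\diam G)^{n-1}\dist(x,\partial G)\,\mu_v(G)
\qquad\text{for } x\in G.
\]
\end{enumerate}

Fact (F3) follows at once from the first two. At a point $x$ as in (F1), the
functions $v_r(y)=r^{-2}\big(v(x+ry)-v(x)-r\nabla v(x)\cdot y\big)$ converge
locally uniformly to $\frac12\nabla^2v(x)y\cdot y$ as $r\to0$. By (F2),
$r^{-n}\mu_v(B_r(x))=\mu_{v_r}(B_1)\to|B_1|\det\nabla^2v(x)$, and Lebesgue's
differentiation theorem gives (F3).

\section{The proof}\label{proofs}

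\begin{proof}[Proof of Theorem~\ref{local}]
It suffices to show that every subsequence has a further subsequence along
which the conclusions hold, so we pass to subsequences freely.

(a) Put $A=\nabla^2u$, $A_k=\nabla^2u_k$ and $w_k=(u+u_k)/2$. By (F3),
$\det A=f>0$ and $\det A_k=f_k$ a.e. Let $t_{k,1},\dots,t_{k,n}\ge0$ be the
eigenvalues of $A^{-1/2}A_kA^{-1/2}$. Then, almost everywhere,
\begin{equation}\label{amgm}
\det\nabla^2w_k=f\prod_{i=1}^n\frac{1+t_{k,i}}2
\ \ge\ f\prod_{i=1}^n\sqrt{t_{k,i}}=\sqrt{ff_k}.
\end{equation}
The $w_k$ are convex and converge to $u$ locally uniformly, and
$|\sqrt{ff_k}-f|\le|f_k-f|$. So for every ball $B\Subset U$, (F3) and (F2)
give
\begin{equation}\label{key}
0\le\int_B\Big(\det\nabla^2w_k-\sqrt{ff_k}\Big)
\le\mu_{w_k}(B)-\int_B\sqrt{ff_k}
\ \longrightarrow\ \mu_u(B)-\int_Bf=0 .
\end{equation}
The first integrand is nonnegative, so both sides of \eqref{amgm} converge
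to $f$ in $L^1_{\rm loc}(U)$, and along a subsequence they converge a.e.
Taking their quotient, we find
\[
\prod_{i=1}^n\frac{1+t_{k,i}}{2\sqrt{t_{k,i}}}\longrightarrow1
\qquad\text{a.e.}
\]
Every factor is at least $1$, so every factor tends to $1$. This forces
$t_{k,i}\to1$ for each $i$. Hence $A^{-1/2}A_kA^{-1/2}\to I$, that is,
$A_k\to A$ a.e.

(b) Now $A_k$ and $A$ are also the distributional Hessians. Hence, for
$0\le\varphi\in C_c^\infty(U)$,
\[
\int\varphi\tr A_k=\int u_k\,\Delta\varphi
\ \longrightarrow\ \int u\,\Delta\varphi=\int\varphi\tr A .
\]
The Euclidean norm of a positive semidefinite matrix is at most its trace.
So the functions $\tr A_k+\tr A-|A_k-A|$ are nonnegative, and along our
subsequence they converge a.e.\ to $2\tr A$. By Fatou's lemma,
\[
2\int\varphi\tr A\le2\int\varphi\tr A-\limsup_{k\to\infty}\int\varphi\,|A_k-A| .
\]
Thus $A_k\to A$ in $L^1_{\rm loc}(U)$. The gradients converge in
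$L^1_{\rm loc}(U)$ too, since by convexity they are locally uniformly
bounded and converge a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We recall the standard reason why $u_k\to u$ locally uniformly. Since the
domains are convex and converge, their diameters are bounded, each compact
subset of $\Omega$ lies in $\Omega_k$ for large $k$, and
$\dist(x,\partial\Omega_k)\to\dist(x,\partial\Omega)$ for $x\in\Omega$. By
(F4), $|u_k|^n\le C\dist(\cdot,\partial\Omega_k)$ with $C$ independent of
$k$. So the convex functions $u_k$ are precompact for local uniform
convergence in $\Omega$. Any limit $v$ satisfies
$|v|^n\le C\dist(\cdot,\partial\Omega)$ and, by (F2), $\mu_v=f\,dx$. By
uniqueness, $v=u$.

Clearly $\lambda\le f\le\Lambda$ a.e. By (R), we may apply
Theorem~\ref{local}(b), for large $k$, on a convex open set $U$ with
$\Omega'\Subset U\Subset\Omega$.
\end{proof}

\begin{remark}
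As noted in \cite{DF}, the estimates of \cite{DFS,S} bound $u_k-u$ uniformly
in $W^{2,\gamma}(\Omega')$. H\"older's inequality then upgrades
Theorem~\ref{main} to convergence in $W^{2,\gamma'}(\Omega')$ for all
$1\le\gamma'<\gamma$.
\end{remark}

\begin{remark}
The hypothesis $f>0$ in Theorem~\ref{local} cannot be dropped: for $n\ge2$,
consider $u_k=x_1^2/2+k^{-2}\sin(kx_1)$. On the other hand, part (a) applies
even when $D^2u$ has a singular part, which can happen with $0<f<1$ a.e.\
\cite{DT}.
\end{remark}

\appendix
\section{A short proof of (R)}

This appendix is needed only if one does not wish to quote (R). The idea is
that of \cite{DFreg}. Property \eqref{engulf} is the usual engulfing
property of sections \cite{GH}, and \eqref{reverse} is a version of
\cite[Lemma~3.1]{DFS}. Since we need no estimate, one covering by sections
of a single height replaces the maximal inequality of \cite{DFreg} and the
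iteration of \cite{DFS}, and no smoothing is required.

Besides Section~\ref{facts} we use two classical results. John's lemma says
that every bounded convex domain is the affine image of a set $Z$ with
$B_1\subset Z\subset B_n$. Caffarelli's theorem \cite{C} says that a
function $u$ satisfying the hypotheses of (R) is strictly convex. The
positive constants $c,C,\theta$ below depend only on $n,\lambda,\Lambda$.

For each $x\in\Omega$ fix $p_x\in\partial u(x)$ and put
\[
d_x(y)=u(y)-u(x)-p_x\cdot(y-x),\qquad S_h(x)=\{y\in\Omega:\ d_x(y)<h\}.
\]
By strict convexity and compactness, $\diam S_h(x)\to0$ as $h\to0$,
uniformly for $x$ in compact subsets of $\Omega$. We claim that there are
$\theta>1$ and $C$ such that, whenever $S_{2h}(x)\Subset\Omega$,
\begin{gather}
S_h(x)\subset S_{\theta h}(y)\qquad\text{for all }y\in S_h(x),\label{engulf}\\
\Delta u\big(S_h(x)\big)\le C\int_{S_{h/\theta^2}(x)}\tr\nabla^2u .\label{reverse}
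\end{gather}
Here $\Delta u=\tr D^2u$ is the whole measure, including its singular part.

\subsection*{Normalization}
Choose an affine map $Tz=Lz+a$ such that $Z=T^{-1}S_{2h}(x)$ satisfies
$B_1\subset Z\subset B_n$, and put $v=h^{-1}d_x\circ T$. Then $0\le v<2$ in
$Z$, $v=2$ on $\partial Z$, $v(T^{-1}x)=0$, and
\[
\kappa\lambda\,dz\le\mu_v\le\kappa\Lambda\,dz,\qquad
\text{where }\kappa=h^{-n}(\det L)^2 .
\]
By convexity,
\begin{equation}\label{slope}
|q|\le 2/\dist(z,\partial Z)\qquad\text{for } z\in Z,\ q\in\partial v(z).
\end{equation}
In particular $\mu_v(B_{1/2})\le|B_4|$, so $\kappa\le C$. On the nonempty
set $Z'=\{v<1\}=T^{-1}S_h(x)$, (F4) applied to $v-2$ gives
$1\le C\kappa\dist(\cdot,\partial Z)$. Therefore
\begin{equation}\label{inside}
\kappa\ge c,\qquad \dist(Z',\partial Z)\ge c .
\end{equation}

\subsection*{Proof of \eqref{engulf}}
Let $y=Tz$ and $y'=Tz'$ with $z,z'\in Z'$. The vector
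$q=h^{-1}L^{\top}(p_y-p_x)$ lies in $\partial v(z)$, so $|q|\le C$ by
\eqref{slope} and \eqref{inside}. Thus, for a suitable $\theta>1$,
\[
d_y(y')=h\big(v(z')-v(z)-q\cdot(z'-z)\big)<\theta h .
\]

\subsection*{Proof of \eqref{reverse}}
By \eqref{inside} there is $0\le\eta\in C_c^\infty(Z)$ with $\eta=1$ on $Z'$
and $|\Delta\eta|\le C$. Hence $\Delta v(Z')\le\int v\,\Delta\eta\le C$. By
convexity, the set $Z''=\{v<\theta^{-2}\}\subset Z'$ contains the image of
$Z$ under the dilation with centre $T^{-1}x$ and ratio $1/(2\theta^2)$. So
$|Z''|\ge c$. By Chebyshev's inequality, $\tr\nabla^2v\le C$ on at least
half of $Z''$. Since $\det\nabla^2v\ge\kappa\lambda\ge c$ a.e.\ by (F3), we
have $\nabla^2v\ge cI$ a.e.\ on that half. Consequently, as symmetric
matrices,
\[
D^2v(Z')\le\Delta v(Z')\,I\le C\int_{Z''}\nabla^2v .
\]
Apply the order preserving map
$M\mapsto h|\det L|\,(L^{-1})^{\top}ML^{-1}$ to the two outer terms. This
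gives $D^2u(S_h(x))\le C\int_{S_{h/\theta^2}(x)}\nabla^2u$, and taking
traces gives \eqref{reverse}.

\subsection*{Conclusion}
Let $K\subset\Omega$ be compact with $|K|=0$, and let $V$ be open with
$K\subset V\Subset\Omega$. Take $h$ so small that $S_h(x)\subset V$ for all
$x\in K$ and $S_{2\theta^2h}(y)\Subset\Omega$ for all $y\in V$. Choose a
maximal family of pairwise disjoint sections $S_h(x_i)$ with $x_i\in K$. It
is at most countable, because sections are open and nonempty.

If $x\in K$, then by maximality there is a point $y\in S_h(x)\cap S_h(x_i)$
for some $i$. By \eqref{engulf}, both $x$ and $x_i$ lie in
$S_{\theta h}(y)$. By \eqref{engulf} again, $x\in S_{\theta^2h}(x_i)$. So
the sections $S_{\theta^2h}(x_i)$ cover $K$, and \eqref{reverse} gives
\[
\Delta u(K)\le\sum_i\Delta u\big(S_{\theta^2h}(x_i)\big)
\le C\sum_i\int_{S_h(x_i)}\tr\nabla^2u\le C\int_V\tr\nabla^2u .
\]
Since $\tr\nabla^2u\in L^1_{\rm loc}(\Omega)$ by (F1), letting $V$ decrease
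to $K$ yields $\Delta u(K)=0$. By inner regularity, $\Delta u$ is absolutely
continuous. So is $D^2u$, because $|D^2u|\le\Delta u$. This proves (R).
\qed

\end{document}
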